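\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

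\title[Homogeneous uniform algebras]{Homogeneous uniform algebras and the peak point conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniform algebras that are homogeneous, in the sense of being invariant under a transitive group of homeomorphisms. As a replacement for the disproved peak point conjecture, Izzo conjectured that $\rC(X)$ is the only homogeneous uniform algebra on $X$ whose maximal ideal space is $X$. We give a counterexample on the infinite-dimensional torus. More generally, we determine the restrictions of such algebras on this torus to closed subsets: they are exactly the uniform algebras with metrizable maximal ideal space consisting entirely of peak points. Thus, every metrizable counterexample to the peak point conjecture is a quotient of a homogeneous one. As an application, we show that Izzo's conjecture fails even for antisymmetric Dirichlet algebras.
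\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact Hausdorff space. A \emph{uniform algebra} on $X$ is a closed unital subalgebra $A\subset\rC(X)$ separating the points of $X$. It is \emph{nontrivial} if $A\neq \rC(X)$, and \emph{natural} if each of its characters is evaluation at a point of $X$. A point $x\in X$ is a \emph{peak point} if there is $f\in A$ with $f(x)=1$ and $|f|<1$ elsewhere.

The peak point conjecture asserted that a natural uniform algebra for which every point is a peak point must be trivial. It was disproved by Cole \cite{cole1968} (see the appendix of \cite{browder1969}), and Basener \cite{basener1973} later found a counterexample on a compact subset of $\bC^2$. Borrowing a term from \cite{DU2015}, we call a uniform algebra on a compact metrizable space a \emph{Cole algebra} if it is natural and every point is a peak point.

Next, let $\Aut(A)$ denote the group of homeomorphisms $h$ of $X$ satisfying $\{f\circ h:f\in A\}=A$. We say that $A$ is \emph{homogeneous} if $\Aut(A)$ acts transitively on $X$. On a metrizable space peak points always exist, so there every natural homogeneous uniform algebra is a Cole algebra. Homogeneity asks for much more than this, since it requires that no property of the algebra distinguish one point from another. Following his work on a question of Douglas about invariant algebras on spheres \cite{izzo2009}, Izzo proposed it as the hypothesis that should repair the peak point conjecture; see \cite{izzo2010} and the survey \cite{izzo2011}.

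\medskip
\noindent{\bf Izzo's conjecture:} If $A$ is a natural homogeneous uniform algebra on a compact Hausdorff space $X$, then $A=\rC(X)$.
\medskip

There is substantial evidence in its favour. Translation-invariant algebras on groups have been studied for a long time (see \cite{gangolli1965,wolf1965,gichev2006} and the references therein), and in the abelian case Glicksberg \cite{glicksberg1983} found analytic discs in the spectra of the nontrivial ones. Izzo \cite{izzo2010} proved the conjecture for transitive actions of locally compact groups that can be approximated by Lie groups, and in particular for compact groups. He also showed that on many spaces, including manifolds and finite simplicial complexes, no nontrivial uniform algebra is invariant under all homeomorphisms \cite{izzo2015}. That paper contains nontrivial algebras on CW complexes that are invariant under all homeomorphisms, but those spaces are not homogeneous. To our knowledge, the general conjecture has remained open. We show that it is false.

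\begin{theoremx}\label{T:A}
There is a nontrivial natural homogeneous uniform algebra $A$ on the infinite-dimensional torus $\bT^{\bN}$.
\end{theoremx}

Here $\Aut(A)$ is a closed subgroup of the homeomorphism group of the torus. The conjecture therefore fails for continuous actions of Polish groups, on a space that is connected, locally connected and metrizable. The group $\Aut(A)$ cannot contain all translations, by Izzo's theorem.

Theorem \ref{T:A} is a consequence of a more precise result, which identifies exactly what homogeneity imposes on the restrictions of a natural algebra. Recall that a uniform algebra is \emph{Dirichlet} if the real parts of its elements are dense among the real continuous functions.

\begin{theoremx}\label{T:B}
For a uniform algebra $B$ on a compact metrizable space $K$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $B$ is a Cole algebra.
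\item There are an embedding of $K$ in $\bT^{\bN}$ and a natural homogeneous uniform algebra $A$ on $\bT^{\bN}$ such that $A|_K=B$.
\item There are an embedding of $K$ in a compact metrizable space $X$ and a natural homogeneous uniform algebra $A$ on $X$ such that $B$ is the closure of $A|_K$.
\end{enumerate}
If $B$ is a Dirichlet Cole algebra, then the algebra in {\rm (ii)} can be chosen to be Dirichlet.
\end{theoremx}

Combining this with an example from \cite{izzo2024}, we find that two strong additional hypotheses do not save the conjecture. A uniform algebra is \emph{antisymmetric} if all of its real-valued elements are constant.

\begin{theoremx}\label{T:C}
There is a nontrivial natural homogeneous uniform algebra on a compact metrizable space that is both antisymmetric and Dirichlet.
\end{theoremx}

Let us describe the proof and the layout of the paper. We replace $K$ by its cone $\Lambda$, and $B$ by a Cole algebra $B_\Lambda$ on $\Lambda$. We then construct an embedding $s$ of $\Lambda$ in the torus, together with an action $\alpha$ of a free group, and we let $A$ consist of the continuous functions $f$ such that $f\circ\alpha(\gamma)\circ s\in B_\Lambda$ for every $\gamma$. This algebra is invariant and nontrivial by definition. The difficulty is that two further requirements compete with one another. The group must be large enough for its closure to be transitive, while each of its elements imposes a constraint on $A$, which must remain large enough to be natural.

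Section \ref{S:cole} contains the function theory. There we reduce the property of being a Cole algebra to countably many conditions that are stable under small perturbations. The key tool is Proposition \ref{P:cutoff}. It uses peak functions to produce finitely many cut-off functions, one of which equals $1$ at any given point, that can be substituted into a prescribed formula while keeping the result close to the algebra.

Section \ref{S:homeo} is topological. We give a criterion for transitivity, and we isolate a class of homeomorphisms of the torus under which any map from a contractible space can be shrunk to a constant in a bounded number of small steps.

The main construction occupies Section \ref{S:step}. We adjoin to a given action finitely many generators, each acting on the copies of $\Lambda$ as a translation multiplied by a cut-off function. Long words would accumulate too many cut-off functions. To prevent this, we perturb all generators slightly, so that every letter of a reduced word also shrinks the copy of $\Lambda$ to which it is applied. After a bounded number of letters, the copy has become a single point in all the old coordinates. The bound is fixed before the cut-off functions are chosen, which is what allows Proposition \ref{P:cutoff} to be used. In Section \ref{S:main} we pass to the limit and prove the three theorems.

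The general scheme of adding coordinates in stages goes back, for uniform algebras, to Cole \cite{cole1968}. Obtaining an action as a limit of increasingly small modifications is familiar from the work of Anosov and Katok \cite{AK1970}.

We will use some standard facts without further comment; see \cite[Chapter II]{gamelin1969}. Every character of a closed unital subalgebra of $\rC(X)$ is given by integration against a probability measure on $X$, called a representing measure. A uniform algebra on a compact metrizable space has at least one peak point, and $x$ is a peak point precisely when the point mass $\delta_x$ is the only representing measure for evaluation at $x$. We write $\bT=\bR/\bZ$ additively, and $|t|$ is the distance from $t\in\bT$ to $0$. A continuous map from a contractible space to $\bT$ has a continuous lift to $\bR$, unique up to an additive integer.

\section{Cole algebras}\label{S:cole}

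In this section we collect the properties of Cole algebras on which the construction rests.

\subsection{Multiplicative measures}
A probability measure $\mu$ is \emph{multiplicative} on an algebra $A$ of continuous functions if the quantity
\[
c_\mu(f,g)=\int fg\,d\mu-\int f\,d\mu\int g\,d\mu
\]
vanishes for all $f,g\in A$. Taking $f=g$, we see that every real-valued element of $A$ is then constant on the support of $\mu$. We begin with a well-known reformulation of the definition of a Cole algebra, in which separation of points need not be assumed.

\begin{lemma}\label{L:mult}
Let $X$ be a compact metrizable space and let $A\subset\rC(X)$ be a closed unital subalgebra. Then $A$ is a Cole algebra if and only if every probability measure on $X$ that is multiplicative on $A$ is a point mass.
\end{lemma}
\begin{proof}
Suppose that $A$ is a Cole algebra. A multiplicative probability measure $\mu$ represents evaluation at some $x\in X$. If $p\in A$ peaks at $x$, then $\mu(\{x\})=\lim_n\int p^n\,d\mu=1$.

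Conversely, suppose that all multiplicative probability measures are point masses. If $A$ fails to separate $x$ from $y$, then $(\delta_x+\delta_y)/2$ is multiplicative, so $x=y$. Thus $A$ is a uniform algebra. Every representing measure is a point mass, so $A$ is natural and every point is a peak point.
\end{proof}

An approximate version of this condition is witnessed by finitely many functions, and survives when they are perturbed.

\begin{lemma}\label{L:witness}
Let $A$ be a Cole algebra on a compact metric space $(X,d)$ and let $\eps>0$. There are a finite set $F\subset A$ and a number $\kappa>0$ with the following property. Let $\pi:Y\to X$ be a continuous map from a compact metrizable space, and let $A'\subset\rC(Y)$ be a subalgebra such that $\dist(f\circ\pi,A')\leq\kappa$ for every $f\in F$. Then
\[
\iint d(\pi(y),\pi(y'))\,d\mu(y)\,d\mu(y')<\eps
\]
for every probability measure $\mu$ on $Y$ that is multiplicative on $A'$.
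\end{lemma}
\begin{proof}
The set $P$ of probability measures $\nu$ on $X$ satisfying $\iint d(x,x')\,d\nu(x)\,d\nu(x')\geq\eps$ is weak-$*$ compact. By Lemma \ref{L:mult}, none of them is multiplicative on $A$. Since $c_\nu(f,g)$ depends continuously on $\nu$, there are a finite subset $F$ of the unit ball of $A$ and a number $0<\delta<1$ such that
\[
\max_{f,g\in F}|c_\nu(f,g)|>\delta,\quad \nu\in P.
\]
Put $\kappa=\delta/6$. If $\mu$ is as in the statement and $f,g\in F$, then approximating $f\circ\pi$ and $g\circ\pi$ by elements of $A'$ gives
\[
|c_{\pi_*\mu}(f,g)|=|c_\mu(f\circ\pi,g\circ\pi)|\leq 2\kappa(2+\kappa)\leq\delta.
\]
Hence $\pi_*\mu\notin P$.
\end{proof}

We need two elementary ways of producing new Cole algebras.

\begin{lemma}\label{L:glue}
Let $K_1,\ldots,K_m$ be pairwise disjoint closed subsets of a compact metrizable space $Y$, and let $B_i$ be a Cole algebra on $K_i$ for each $i$. Then
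\[
A=\{f\in\rC(Y):f|_{K_i}\in B_i\text{ for } 1\leq i\leq m\}
\]
is a Cole algebra. It is Dirichlet if each $B_i$ is.
\end{lemma}
\begin{proof}
Let $\mu$ be a probability measure that is multiplicative on $A$. The algebra $A$ contains all real continuous functions that are constant on each $K_i$. These separate any two distinct points which do not lie in a common $K_i$. Thus, either $\mu$ is a point mass or it is supported in some $K_i$. By Tietze's theorem, every element of $B_i$ extends to an element of $A$ vanishing on the other sets $K_j$. In the second case, $\mu$ is therefore multiplicative on $B_i$, and is again a point mass. Now apply Lemma \ref{L:mult}.

A real measure annihilating $A$ is supported in $\bigcup_iK_i$, because $A$ contains every continuous function vanishing there. By the extension property just noted, its restriction to $K_i$ annihilates $B_i$. If each $B_i$ is Dirichlet, the measure is thus zero, so $A$ is Dirichlet.
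\end{proof}

Given a uniform algebra $B$ on a compact metrizable space $K$, let $\Lambda$ be the cone obtained from $[0,1]\times K$ by collapsing $\{0\}\times K$ to a point. It is compact and metrizable, and it is contracted by the maps
\[
h_\lambda:\Lambda\to\Lambda,\quad h_\lambda[t,k]=[\lambda t,k]\qquad(0\leq\lambda\leq1).
\]
We put
\[
B_\Lambda=\{f\in\rC(\Lambda): f[t,\cdot\,]\in B\text{ for every }0\leq t\leq 1\}.
\]
Plainly, $f\circ h_\lambda\in B_\Lambda$ whenever $f\in B_\Lambda$.

\begin{lemma}\label{L:cone}
The restriction of $B_\Lambda$ to $\{t_0\}\times K$ is $B$ for every $0<t_0\leq1$. If $B$ is a Cole algebra, then so is $B_\Lambda$. If $B$ is Dirichlet, then so is $B_\Lambda$.
\end{lemma}
\begin{proof}
The algebra $B_\Lambda$ contains the functions $[t,k]\mapsto\psi(t)b(k)$, where $b\in B$ and $\psi$ is a real continuous function with $\psi(0)=0$. This gives the first assertion and, by a partition of unity in the variable $t$, the third. Since the real function $[t,k]\mapsto t$ lies in $B_\Lambda$, a multiplicative probability measure is supported either at the vertex or in some $\{t_0\}\times K$ with $t_0>0$. The second assertion now follows from the first and from Lemma \ref{L:mult}.
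\end{proof}

\subsection{Cut-off functions}
A Cole algebra may have no nonconstant real elements. Nevertheless, it nearly contains a cut-off function at each point.

\begin{lemma}\label{L:cutoff}
Let $D$ be a Cole algebra on a compact metric space $Y$, and let $r,\delta>0$. There is a finite set $\E$ of continuous functions $\chi:Y\to[0,1]$ such that $\max_{\chi\in\E}\chi=1$ everywhere, and such that each $\chi\in\E$ has support of diameter less than $r$ and satisfies $\dist(\chi,D)<\delta$.
\end{lemma}
\begin{proof}
Fix $a\in Y$ and choose $p\in D$ peaking at $a$. For $m\geq1$, let $\psi_m:Y\to[0,1]$ be continuous, equal to $1$ near $a$, and supported within distance $r/(3m)$ of $a$. The bounded sequence $(\psi_m-p^m)$ tends to $0$ pointwise, and hence weakly in $\rC(Y)$. By Mazur's theorem, a finite convex combination of its terms has norm less than $\delta$. The corresponding convex combination $\chi_a$ of the $\psi_m$ satisfies the two conditions required of members of $\E$, and equals $1$ on a neighbourhood of $a$. Finitely many of these neighbourhoods cover $Y$.
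\end{proof}

We now come to the main result of the section. There is no control on the size of $\E$ in Lemma \ref{L:cutoff}, but this is harmless as long as a bounded number of its members are used at a time.

\begin{proposition}\label{P:cutoff}
Let $D$ be a Cole algebra on a compact metric space $Y$, let $L\geq1$ and let $\eps>0$. Let $\F$ be a finite set of continuous functions $\Psi:Y\times[0,1]^L\to\bC$ satisfying $\Psi(\cdot,0)\in D$. There is a finite set $\E$ of continuous functions $\chi:Y\to[0,1]$ such that $\max_{\chi\in\E}\chi=1$ everywhere and such that, for all $\Psi\in\F$ and $\chi_1,\ldots,\chi_L\in\E\cup\{0\}$, the function
\[
a\mapsto\Psi(a,\chi_1(a),\ldots,\chi_L(a))
\]
lies at distance less than $\eps$ from $D$.
\end{proposition}
\begin{proof}
For $\Psi\in\F$ and $1\leq l\leq L$, put
\[
\Delta_l\Psi(a,t)=\Psi(a,t_1,\ldots,t_l,0,\ldots,0)-\Psi(a,t_1,\ldots,t_{l-1},0,\ldots,0).
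\]
Then $\Psi(a,t)=\Psi(a,0)+\sum_l\Delta_l\Psi(a,t)$, and $\Delta_l\Psi(a,t)=0$ when $t_l=0$. Choose $r>0$ such that
\[
|\Delta_l\Psi(a,t)-\Delta_l\Psi(b,t)|<\frac{\eps}{4L}
\]
for all $\Psi,l,t$, whenever the distance from $a$ to $b$ is less than $r$. The functions
\begin{equation}\label{Eq:frozen}
t\mapsto\sum_{l=1}^L\Delta_l\Psi(b_l,t),\qquad \Psi\in\F,\quad b_1,\ldots,b_L\in Y,
\end{equation}
form a compact subset of $\rC([0,1]^L)$. There is therefore a finite set of complex polynomials in $L$ variables such that each function \eqref{Eq:frozen} is within $\eps/4$ of one of them on $[0,1]^L$. Choose $\delta>0$ so that each of these polynomials $P$ satisfies $|P(z)-P(t)|<\eps/4$ whenever $t\in[0,1]^L$, $z\in\bC^L$ and $\max_l|z_l-t_l|<\delta$. Let $\E$ be given by Lemma \ref{L:cutoff} for these values of $r$ and $\delta$.

Fix $\Psi\in\F$ and $\chi_1,\ldots,\chi_L\in\E\cup\{0\}$, and write $\chi=(\chi_1,\ldots,\chi_L)$. Pick $b_l$ in the support of $\chi_l$, arbitrarily if $\chi_l=0$, and pick $q_l\in D$ with $\|q_l-\chi_l\|<\delta$. For every $a\in Y$ we have
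\[
|\Delta_l\Psi(a,\chi(a))-\Delta_l\Psi(b_l,\chi(a))|<\frac{\eps}{4L}.
\]
Indeed, both terms vanish if $\chi_l(a)=0$, and otherwise $a$ is within distance $r$ of $b_l$. Let $P$ be the polynomial approximating \eqref{Eq:frozen} for this choice of $\Psi,b_1,\ldots,b_L$. Then $\Psi(\cdot,\chi(\cdot))$ is within $3\eps/4$ of the element $\Psi(\cdot,0)+P(q_1,\ldots,q_L)$ of $D$.
\end{proof}

\section{Homeomorphisms of the infinite torus}\label{S:homeo}

This section contains the two topological ingredients of the proof.

\subsection{A criterion for homogeneity}
For continuous self-maps $g,h$ of a compact metric space $(X,d)$, write $d_\infty(g,h)=\max_x d(gx,hx)$. Note that $d_\infty(g^{-1},\mathrm{id})=d_\infty(g,\mathrm{id})$ when $g$ is a homeomorphism. The next proof is a standard back-and-forth argument; compare the inductive convergence criterion in \cite[Section 1.6]{vanmill2001}.

\begin{lemma}\label{L:transitive}
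Let $A$ be a uniform algebra on a compact metric space $(X,d)$. Assume that for all $x,y\in X$ and $\eta>0$ there is $g\in\Aut(A)$ such that
\[
d(gx,y)<\eta\qand d_\infty(g,\mathrm{id})<d(x,y)+\eta.
\]
Then $A$ is homogeneous.
\end{lemma}
\begin{proof}
Fix $x,y\in X$. Put $x_n=x$ for even $n$ and $x_n=y$ for odd $n$. We construct $g_0,g_1,\ldots$ in $\Aut(A)$. As soon as $g_n$ is known, we use the uniform continuity of $g_n^{-1}$ to choose $0<\delta_n<2^{-n}$ such that every homeomorphism $k$ with $d_\infty(k,\mathrm{id})<\delta_n$ satisfies
\[
d_\infty(kg_n,g_n)<2^{-n}\qand d_\infty((kg_n)^{-1},g_n^{-1})<2^{-n}.
\]
We will arrange that
\begin{equation}\label{Eq:backforth}
d(g_nx_n,g_{n+1}x_{n+1})<\delta_n .
\end{equation}
Take $g_0=\mathrm{id}$, and use the hypothesis to choose $g_1$ satisfying \eqref{Eq:backforth} for $n=0$. If \eqref{Eq:backforth} holds for some $n$, the hypothesis provides $k\in\Aut(A)$ with
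\[
d_\infty(k,\mathrm{id})<\delta_n\qand d(kg_nx_n,g_{n+1}x_{n+1})<\delta_{n+1}.
\]
Then $g_{n+2}=kg_n$ satisfies \eqref{Eq:backforth} for $n+1$.

The sequences $(g_{2n})$ and $(g_{2n+1})$ converge uniformly, and so do the sequences of their inverses. Their limits $g$ and $h$ are thus homeomorphisms, which belong to $\Aut(A)$ since $A$ is closed. By \eqref{Eq:backforth} we have $gx=hy$, so $h^{-1}g$ sends $x$ to $y$.
\end{proof}

\subsection{Triangular homeomorphisms}
The following notation is in force for the rest of the paper. Let $J_0,J_1,\ldots$ be disjoint countably infinite sets. Put $I_n=J_0\cup\cdots\cup J_n$ and $I=\bigcup_nJ_n$, and consider the tori
\[
Z_n=\bT^{J_n},\qquad X_n=\bT^{I_n}=Z_0\times\cdots\times Z_n,\qquad X_\infty=\bT^I.
\]
Let $\pi_n$ denote the projection onto $X_n$, either from $X_\infty$ or from $X_m$ with $m\geq n$. Fix weights $w_j>0$ with $\sum_{j\in J_n}w_j=2^{-n-1}$, and equip each of these tori with the translation-invariant metric $d(x,y)=\sum_jw_j|x_j-y_j|$. Thus
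\begin{equation}\label{Eq:tail}
d(\pi_nx,\pi_ny)\leq d(x,y)\leq d(\pi_nx,\pi_ny)+2^{-n-1},\quad x,y\in X_\infty.
\end{equation}
When a vector of $\bR^{I_n}$ is added to a point of $X_n$, it is understood to be reduced modulo $1$.

Write $x=(x^{(0)},\ldots,x^{(n)})$ for $x\in X_n$, with $x^{(m)}\in Z_m$. A map $T:X_n\to X_n$ is \emph{triangular} if
\[
(Tx)^{(m)}=P_mx^{(m)}+\psi_m(x^{(m+1)},\ldots,x^{(n)}),\quad 0\leq m\leq n,
\]
where $P_m$ permutes the coordinates of $Z_m$ and $\psi_m$ is a continuous map into $Z_m$, constant when $m=n$. Solving these equations from $m=n$ downwards shows that $T$ has a triangular inverse. The triangular maps thus form a group of homeomorphisms, which contains the translations.

Given a finite set $W\subset I_n$ and a number $\rho>0$, put
\[
V=V(W,\rho)=\{v\in\bR^{I_n}:|v_j|\leq\rho\text{ for all }j\in W\}.
\]
We think of $V$ as a set of small perturbations, since
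\begin{equation}\label{Eq:small}
d(x+v,x)\leq\rho+\sum_{j\in I_n\setminus W}w_j,\quad x\in X_n,\ v\in V.
\end{equation}
Let $E$ be a compact contractible space and let $\Phi:E\to X_n$ be continuous. Choose a continuous real lift $\phi_j$ of each coordinate $\Phi_j$, and put $\osc\Phi_j=\max\phi_j-\min\phi_j$. We define $R\Phi:E\to X_n$ to be the map whose $j$th coordinate is the reduction modulo $1$ of
\[
\min\{\phi_j,\ \max\phi_j-\rho\}
\]
if $j\in W$, and is $0$ if $j\notin W$. None of this depends on the choice of lifts. The following properties are immediate.
\begin{enumerate}
\item[(R1)] $R\Phi=\Phi+v$ for a continuous map $v:E\to V$.
\item[(R2)] $\osc(R\Phi)_j=\max\{\osc\Phi_j-\rho,0\}$ for $j\in W$, and $\osc(R\Phi)_j=0$ for $j\notin W$.
\item[(R3)] If $\Phi$ is constant on a connected subset of $E$, then so is $R\Phi$.
\end{enumerate}

Our reason for using triangular homeomorphisms is that they cannot undo the effect of $R$ indefinitely.

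\begin{lemma}\label{L:shrink}
Let $\T$ be a finite set of triangular homeomorphisms of $X_n$, and let $\F_0$ be a finite set of continuous maps $E\to X_n$. Define
\[
\F_{l+1}=\{R(T\circ\Phi):T\in\T,\ \Phi\in\F_l\},\quad l\geq0.
\]
Then, for all sufficiently large $l$, every map in $\F_l$ is constant.
\end{lemma}
\begin{proof}
Say that $\Phi$ has height at most $m$ if its components $\Phi^{(k)}$ are constant for all $k>m$. Every map has height at most $n$, and the maps of height at most $-1$ are the constant ones. Neither $R$ nor composition with a triangular homeomorphism increases the height.

Suppose that all maps in $\F_l$ have height at most $m$, where $m\geq0$. Put
\[
o(\Phi)=\sup_{j\in J_m}\osc\Phi_j\in[0,\infty].
\]
If $\Phi$ has height at most $m$ and $T$ is triangular, then $(T\circ\Phi)^{(m)}$ is obtained from $\Phi^{(m)}$ by permuting coordinates and adding a constant. By (R2), $o(R(T\circ\Phi))$ is therefore finite and at most $\max\{o(\Phi)-\rho,0\}$. It follows that $o$ is bounded on the finite set $\F_{l+1}$, and vanishes on $\F_{l'}$ for all large $l'$. For these $l'$, every map in $\F_{l'}$ has height at most $m-1$. Applying this for $m=n,\ldots,0$ completes the proof.
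\end{proof}

\section{Adjoining small homeomorphisms}\label{S:step}

Throughout this section, $B$ is a Cole algebra on a compact metrizable space $K$, and $\Lambda$, $h_\lambda$ and $B_\Lambda$ are as in Lemma \ref{L:cone}. We fix a metric on $\Lambda$. We also fix an embedding $\iota:\Lambda\to\bT^{\bN}$ whose range omits $0$; one exists since $\Lambda$ embeds in $[1/4,1/2]^{\bN}$.

Let $S_n$ be a finite set and let $\Gamma_n$ be the free group on $S_n$. Let $\alpha_n$ be an action of $\Gamma_n$ on $X_n$ by triangular homeomorphisms, and let $s_n:\Lambda\to X_n$ be an embedding. To these data we attach the closed unital algebra
\[
A_n=\{f\in\rC(X_n):f\circ\alpha_n(\gamma)\circ s_n\in B_\Lambda\text{ for every }\gamma\in\Gamma_n\}.
\]
We call $(S_n,\alpha_n,s_n)$ an \emph{admissible system} on $X_n$ if the following conditions hold.
\begin{enumerate}
\item[(A1)] For each $j\in I_n$, the $j$th coordinate of $\alpha_n(\gamma)\circ s_n$ is constant for all but finitely many $\gamma\in\Gamma_n$.
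\item[(A2)] $A_n$ is a Cole algebra, and it is Dirichlet if $B$ is.
\item[(A3)] For each $b\in B_\Lambda$ there is $f\in A_n$ with $f\circ s_n=b$ and $\|f\|=\|b\|$.
\end{enumerate}
By Lemmas \ref{L:glue} and \ref{L:cone} and Tietze's theorem, taking $S_0=\varnothing$ and any embedding $s_0$ gives an admissible system on $X_0$. The next result is the core of the paper.

\begin{theorem}\label{T:step}
Let $(S_n,\alpha_n,s_n)$ be an admissible system on $X_n$, let $F\subset A_n$ be finite and let $\eps>0$. There is an admissible system $(S_{n+1},\alpha_{n+1},s_{n+1})$ on $X_{n+1}$, with $S_n\subset S_{n+1}$ and $\pi_n\circ s_{n+1}=s_n$, that has the following properties.
\begin{enumerate}[{\rm (i)}]
\item For all $g\in S_n\cup S_n^{-1}$ and $x\in X_{n+1}$, we have
\[
d(\pi_n\alpha_{n+1}(g)x,\alpha_n(g)\pi_nx)<\eps.
\]
\item For all $x\in X_{n+1}$ and $y\in X_n$, there is $g\in S_{n+1}$ such that $d(\pi_n\alpha_{n+1}(g)x,y)<\eps$ and
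\[
d(\pi_n\alpha_{n+1}(g)x',\pi_nx')<d(\pi_nx,y)+\eps\quad\text{for every }x'\in X_{n+1}.
\]
\item For every $f\in F$, there is $f'\in A_{n+1}$ with $\|f'-f\circ\pi_n\|<\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $0<\eta<\eps/2$ so that
\begin{equation}\label{Eq:modulus}
d(\alpha_n(g)x,\alpha_n(g)x')<\eps/2
\end{equation}
whenever $g\in S_n\cup S_n^{-1}$ and $d(x,x')<\eta$. By \eqref{Eq:small}, there are a finite set $W\subset I_n$ and a number $0<\rho<1/2$ such that $V=V(W,\rho)$ satisfies
\begin{equation}\label{Eq:V}
d(x+v,x)<\eta,\quad x\in X_n,\ v\in V.
\end{equation}
Choose a finite set $\Theta=-\Theta\subset[-1/2,1/2]^{I_n}$ such that every point of $X_n$ is at distance less than $\eta$ from the image of $\Theta$.

By (A1), only finitely many nonconstant functions occur among the coordinates with index in $W$ of the maps $\alpha_n(\beta)\circ s_n$, $\beta\in\Gamma_n$. For an integer $L\geq 1$, put
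\[
s_{\beta,l}=\alpha_n(\beta)\circ s_n\circ h_{1-l/L},\quad \beta\in\Gamma_n,\ 0\leq l\leq L.
\]
By uniform continuity, we may fix $L$ so large that the coordinates of $s_{\beta,l}$ and $s_{\beta,l-1}$ with index in $W$ differ by at most $\rho$, for all $\beta\in\Gamma_n$ and $1\leq l\leq L$. We lift the difference of these maps, using the lift with values in $[-\rho,\rho]$ for indices in $W$ and an arbitrary lift for the others. This gives continuous maps $v_{\beta,l}:\Lambda\to V$ with
\begin{equation}\label{Eq:escape}
s_{\beta,l}=s_{\beta,l-1}+v_{\beta,l}.
\end{equation}

\medskip
\noindent\emph{Step 1: models for the translates of the cone.}
Let $\M$ be the disjoint union of $S_n\cup S_n^{-1}$ and $\Theta$, and call its elements \emph{moves}. For a move $m$, let $T_m=\alpha_n(m)$ if $m\in S_n\cup S_n^{-1}$, and let $T_m$ be translation by $m$ if $m\in\Theta$. For a finite sequence of moves $\bfm=(m_1,\ldots,m_l)$, let $\beta(\bfm)\in\Gamma_n$ be the product $m_l\cdots m_1$ with the members of $\Theta$ omitted. If $l\geq1$, we write $\bfm'=(m_1,\ldots,m_{l-1})$.

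Let $E=\Lambda\times[0,1]^L$, which is compact and contractible. We define continuous maps $\Phi_\bfm:E\to X_n$ by recursion on the length $l$, starting from $\Phi_\varnothing(a,t)=s_n(a)$. For $1\leq l\leq L$, put
\begin{equation}\label{Eq:phase1}
\Phi_\bfm(a,t)=
\begin{cases}
\alpha_n(m_l)\Phi_{\bfm'}(a,t)+v_{\beta(\bfm),l}(a)&\text{if }m_l\in S_n\cup S_n^{-1},\\
\Phi_{\bfm'}(a,t)+t_l\,m_l+v_{\beta(\bfm),l}(a)&\text{if }m_l\in\Theta.
\end{cases}
\end{equation}
In this range, $\Phi_\bfm$ does not depend on $t_{l+1},\ldots,t_L$. Moreover, induction and \eqref{Eq:escape} give
\begin{equation}\label{Eq:zero}
\Phi_\bfm(\cdot,0)=s_{\beta(\bfm),l},\quad 0\leq l\leq L.
\end{equation}
In particular, $\Phi_\bfm(\cdot,0)$ is constant when $l=L$.

Apply Lemma \ref{L:shrink} to $\T=\{T_m:m\in\M\}$ and to the finite set of maps $\Phi_\bfm$ with $\bfm$ of length $L$. We obtain an integer $N>L$ such that, upon setting
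\begin{equation}\label{Eq:phase2}
\Phi_\bfm=R(T_{m_l}\circ\Phi_{\bfm'}),\quad L<l\leq N,
\end{equation}
the map $\Phi_\bfm$ is constant whenever $l=N$. Finally, put
\begin{equation}\label{Eq:phase3}
\Phi_\bfm=T_{m_l}\circ\Phi_{\bfm'},\quad l>N.
\end{equation}
Thus $\Phi_\bfm$ is constant for $l\geq N$. By (R3), the map $\Phi_\bfm(\cdot,0)$ is constant for $l\geq L$.

\medskip
\noindent\emph{Step 2: the new generators.}
Let $f\in F$. Since $f\in A_n$ and $B_\Lambda$ is invariant under composition with each $h_\lambda$, it follows from \eqref{Eq:zero} that $f\circ\Phi_\bfm(\cdot,0)\in B_\Lambda$ if $l\leq L$. The same holds for $l>L$, as the function is then constant. We may therefore apply Proposition \ref{P:cutoff} to $B_\Lambda$, to $\eps$, and to the finitely many functions $f\circ\Phi_\bfm$ with $f\in F$ and $l\leq N$. Let $\E$ be the resulting set of cut-off functions. We define $S_{n+1}$ to be the disjoint union of $S_n$ and $\Theta\times\E$, and $\Gamma_{n+1}$ to be the free group on $S_{n+1}$.

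We attach a move and a cut-off function to each letter in $S_{n+1}\cup S_{n+1}^{-1}$. A letter in $S_n\cup S_n^{-1}$ is its own move, and has cut-off function $0$. The letter $(\theta,\chi)^{\pm1}$ has move $\pm\theta$ and cut-off function $\chi$. Let $\gamma=g_l\cdots g_1$ be a reduced word in $\Gamma_{n+1}$, of length $|\gamma|=l$. Let $m_k$ and $\chi_k$ be the move and the cut-off function of $g_k$, and put $\chi_k=0$ for $k>l$. Define $\sigma_\gamma:\Lambda\to X_n$ by
\[
\sigma_\gamma(a)=\Phi_{(m_1,\ldots,m_l)}(a,\chi_1(a),\ldots,\chi_L(a)).
\]
Then $\sigma_e=s_n$, and $\sigma_\gamma$ is constant if $|\gamma|\geq N$. By the choice of $\E$,
\begin{equation}\label{Eq:almost}
\dist(f\circ\sigma_\gamma,B_\Lambda)<\eps,\quad f\in F,\ \gamma\in\Gamma_{n+1}.
\end{equation}

Suppose that $g$ is a letter and that $|g\gamma|=|\gamma|+1$. From \eqref{Eq:phase1}, \eqref{Eq:phase2}, \eqref{Eq:phase3} and (R1), we obtain a continuous map $v:\Lambda\to V$, equal to $0$ if $|g\gamma|>N$, such that
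\begin{equation}\label{Eq:outward}
\sigma_{g\gamma}=
\begin{cases}
\alpha_n(g)\sigma_\gamma+v&\text{if }g\in S_n\cup S_n^{-1},\\
\sigma_\gamma\pm\chi\theta+v&\text{if }g=(\theta,\chi)^{\pm1}\text{ and }|g\gamma|\leq L,\\
\sigma_\gamma\pm\theta+v&\text{if }g=(\theta,\chi)^{\pm1}\text{ and }|g\gamma|>L.
\end{cases}
\end{equation}
If instead $|g\gamma|=|\gamma|-1$, we may apply \eqref{Eq:outward} to the letter $g^{-1}$ and the word $g\gamma$, and then solve for $\sigma_{g\gamma}$. Since $V=-V$, we conclude that for \emph{every} $\gamma\in\Gamma_{n+1}$ and every $g\in S_{n+1}$,
\begin{equation}\label{Eq:edges}
\sigma_{g\gamma}=
\begin{cases}
\alpha_n(g)(\sigma_\gamma+p_{g,\gamma})+q_{g,\gamma}&\text{if }g\in S_n,\\
\sigma_\gamma+c_{g,\gamma}\theta+q_{g,\gamma}&\text{if }g=(\theta,\chi).
\end{cases}
\end{equation}
Here $p_{g,\gamma},q_{g,\gamma}:\Lambda\to V$ are continuous, and $c_{g,\gamma}$ is either $\chi$ or the constant $1$. If $|\gamma|>N$, then $p_{g,\gamma}=q_{g,\gamma}=0$ and $c_{g,\gamma}=1$.

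\medskip
\noindent\emph{Step 3: the action.}
We use the new coordinates to record both $\gamma$ and the point of $\Lambda$. By means of a bijection between $J_{n+1}$ and $\Gamma_{n+1}\times\bN$, identify $Z_{n+1}$ with the space of families $u=(u_\delta)_{\delta\in\Gamma_{n+1}}$ of points of $\bT^{\bN}$. The group $\Gamma_{n+1}$ permutes the coordinates of $Z_{n+1}$ through the shift $(\gamma\cdot u)_\delta=u_{\gamma^{-1}\delta}$. For $a\in\Lambda$, let $z_\gamma(a)\in Z_{n+1}$ have entry $\iota(a)$ at $\gamma$ and $0$ elsewhere. Each $z_\gamma$ is an embedding, and $g\cdot z_\gamma=z_{g\gamma}$. Put
\[
H=\{u\in Z_{n+1}:u_\delta=0\text{ whenever }|\delta|\leq N\}.
\]
Since $\iota$ omits $0$, the set $H$ and the finitely many sets $z_\gamma(\Lambda)$ with $|\gamma|\leq N$ are closed and pairwise disjoint. Let $\Sigma$ be their union. Note that $z_\gamma(\Lambda)\subset H$ if $|\gamma|>N$.

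Applying Tietze's theorem in each coordinate, we find continuous maps $p_g,q_g:Z_{n+1}\to V$ and $c_g:Z_{n+1}\to[0,1]$, for the same generators $g$ as in \eqref{Eq:edges}, such that $p_g=q_g=0$ and $c_g=1$ on $H$, and such that
\begin{equation}\label{Eq:cocycle}
p_g\circ z_\gamma=p_{g,\gamma},\qquad q_g\circ z_\gamma=q_{g,\gamma},\qquad c_g\circ z_\gamma=c_{g,\gamma}
\end{equation}
for $|\gamma|\leq N$. Then \eqref{Eq:cocycle} holds for all $\gamma$. Because $c_{(\theta,\chi),\gamma}\geq\chi$ and $\max_{\chi\in\E}\chi=1$, we have $\max_{\chi\in\E}c_{(\theta,\chi)}=1$ on $\Sigma$ for each $\theta$. Replace each $c_{(\theta,\chi)}$ by
\[
c_{(\theta,\chi)}+1-\max_{\chi'\in\E}c_{(\theta,\chi')}.
\]
The new functions still take values in $[0,1]$, agree with the old ones on $\Sigma$, and satisfy
\begin{equation}\label{Eq:cover}
\max_{\chi\in\E}c_{(\theta,\chi)}(u)=1,\quad u\in Z_{n+1},\ \theta\in\Theta.
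\end{equation}

For $(x,u)\in X_n\times Z_{n+1}=X_{n+1}$, define
\begin{equation}\label{Eq:action}
\alpha_{n+1}(g)(x,u)=
\begin{cases}
\big(\alpha_n(g)(x+p_g(u))+q_g(u),\ g\cdot u\big)&\text{if }g\in S_n,\\
\big(x+c_g(u)\theta+q_g(u),\ g\cdot u\big)&\text{if }g=(\theta,\chi).
\end{cases}
\end{equation}
Each of these maps is a composition of triangular homeomorphisms of $X_{n+1}$. As $\Gamma_{n+1}$ is free, they determine an action $\alpha_{n+1}$ by triangular homeomorphisms. Put $s_{n+1}=(s_n,z_e)$. By \eqref{Eq:edges} and \eqref{Eq:cocycle}, we have
\[
\alpha_{n+1}(g)\circ(\sigma_\gamma,z_\gamma)=(\sigma_{g\gamma},z_{g\gamma})
\]
for all $g\in S_{n+1}$ and all $\gamma$, and hence also for all $g\in S_{n+1}^{-1}$ and all $\gamma$. Consequently,
\begin{equation}\label{Eq:orbit}
\alpha_{n+1}(\gamma)\circ s_{n+1}=(\sigma_\gamma,z_\gamma),\quad\gamma\in\Gamma_{n+1}.
\end{equation}

\medskip
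\noindent\emph{Step 4: admissibility.}
A coordinate of \eqref{Eq:orbit} with index in $I_n$ is constant once $|\gamma|\geq N$. One with index in $J_{n+1}$ is nonconstant for at most one $\gamma$. This gives (A1).

For an integer $r\geq N$, let $Y_r$ be the factor of $X_{n+1}$ obtained by discarding the entries $u_\delta$ with $|\delta|>r$. After projecting to $Y_r$, the maps \eqref{Eq:orbit} with $|\gamma|\leq r$ are embeddings with pairwise disjoint ranges, while all the others are constant. Transport $B_\Lambda$ to each of these finitely many ranges, and let $D_r$ be the Cole algebra on $Y_r$ provided by Lemma \ref{L:glue}. Viewed as functions on $X_{n+1}$, the elements of $D_r$ belong to $A_{n+1}$. A probability measure that is multiplicative on $A_{n+1}$ thus projects to a point mass on every $Y_r$, and so is a point mass. By Lemma \ref{L:mult}, $A_{n+1}$ is a Cole algebra. If $B$ is Dirichlet then so is each $D_r$, and hence so is $A_{n+1}$, because the union of the algebras $\rC(Y_r)$ is dense in $\rC(X_{n+1})$. This gives (A2).

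Given $b\in B_\Lambda$, choose $\psi\in\rC(Z_{n+1})$ with $\|\psi\|=\|b\|$, with $\psi\circ z_e=b$, and with $\psi=0$ on $\Sigma\setminus z_e(\Lambda)$. By \eqref{Eq:orbit}, the function $(x,u)\mapsto\psi(u)$ belongs to $A_{n+1}$. This gives (A3).

\medskip
\noindent\emph{Step 5: the remaining properties.}
Let $g\in S_n\cup S_n^{-1}$. By \eqref{Eq:action}, the first component of $\alpha_{n+1}(g)(x,u)$ has the form $\alpha_n(g)(x+v)+v'$ with $v,v'\in V$. Thus (i) follows from \eqref{Eq:modulus} and \eqref{Eq:V}.

For (ii), write $x=(\pi_nx,u)$ and choose $\theta\in\Theta$ with $d(\pi_nx+\theta,y)<\eta$. By \eqref{Eq:cover}, there is $g=(\theta,\chi)$ with $c_g(u)=1$. Then \eqref{Eq:V} and \eqref{Eq:action} give $d(\pi_n\alpha_{n+1}(g)x,y)<2\eta<\eps$. Since the coordinates of $\theta$ lie in $[-1/2,1/2]$, we have $d(t\theta,0)\leq d(\theta,0)$ for $0\leq t\leq 1$. Therefore, for every $x'\in X_{n+1}$,
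\[
d(\pi_n\alpha_{n+1}(g)x',\pi_nx')<d(\theta,0)+\eta<d(\pi_nx,y)+2\eta,
\]
as required.

Finally, let $f\in F$. By \eqref{Eq:almost}, for $|\gamma|\leq N$ there is $b_\gamma\in B_\Lambda$ with $\|b_\gamma-f\circ\sigma_\gamma\|<\eps$. Choose $\psi\in\rC(Z_{n+1})$ with $\|\psi\|<\eps$, vanishing on $H$, and satisfying $\psi\circ z_\gamma=b_\gamma-f\circ\sigma_\gamma$ for $|\gamma|\leq N$. Put $f'(x,u)=f(x)+\psi(u)$. The composition of $f'$ with \eqref{Eq:orbit} equals $b_\gamma$ if $|\gamma|\leq N$, and is constant otherwise. Hence $f'\in A_{n+1}$, which proves (iii).
\end{proof}

\section{Homogeneous Cole algebras}\label{S:main}

We now iterate Theorem \ref{T:step}. Properties (i) and (iii) there ensure that the actions and the chosen functions converge, while property (ii) yields homogeneity in the limit.

\begin{theorem}\label{T:main}
Let $B$ be a Cole algebra on a compact metrizable space $K$. There are an embedding of $K$ in $\bT^{\bN}$ and a homogeneous Cole algebra $A$ on $\bT^{\bN}$ such that $A|_K=B$. If $B$ is Dirichlet, then $A$ can be chosen to be Dirichlet.
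\end{theorem}
\begin{proof}
We work on $X_\infty$, which is homeomorphic to $\bT^{\bN}$. Choose a sequence $(b_n)_{n\geq0}$ in the closed unit ball of $B_\Lambda$, every tail of which is dense in that ball. Choose also real functions $u_n\in\rC(X_n)$ such that every tail of $(u_n\circ\pi_n)$ is dense among the real continuous functions on $X_\infty$.

Start with an admissible system on $X_0$. Suppose that an admissible system on $X_n$ has been constructed. Using (A2) and (A3), choose a finite set $F_n\subset A_n$ and a number $0<\kappa_n\leq2^{-n}$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item The conclusion of Lemma \ref{L:witness} holds for $A_n$, $F_n$ and $\kappa_n$, with $\eps=2^{-n}$.
\item There is $f\in F_n$ with $\|f\|\leq1$ and $f\circ s_n=b_n$.
\item If $B$ is Dirichlet, there is $f\in F_n$ with $\|\operatorname{Re}f-u_n\|<2^{-n}$.
\item If $n\geq1$, then $F_n$ contains the function $f'$ produced at the preceding step, for every $f\in F_{n-1}$.
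\end{enumerate}
Apply Theorem \ref{T:step} to $F_n$ and
\[
\eps_n=2^{-n-1}\min\{\kappa_0,\ldots,\kappa_n\},
\]
and fix a function $f'\in A_{n+1}$ as in (iii) for each $f\in F_n$. This continues the recursion. Observe that $\eps_n\leq2^{-n-1}$ and $\sum_{m\geq n}\eps_m\leq\kappa_n$.

The maps $s_n$ determine an embedding $s:\Lambda\to X_\infty$ with $\pi_n\circ s=s_n$. Let $\Gamma=\bigcup_n\Gamma_n$, the free group on $\bigcup_nS_n$. We regard $\alpha_n$ as an action on $X_\infty$ which fixes the coordinates outside $I_n$. For $g\in S_n\cup S_n^{-1}$, Theorem \ref{T:step}(i) and \eqref{Eq:tail} give $d_\infty(\alpha_{n+1}(g),\alpha_n(g))\leq2^{-n}$. Hence $\alpha_m(g)$ converges uniformly to a continuous map $\alpha(g)$ as $m\to\infty$, and
\begin{equation}\label{Eq:limit}
d_\infty(\alpha(g),\alpha_n(g))\leq2^{1-n},\quad g\in S_n\cup S_n^{-1}.
\end{equation}
Composition of continuous self-maps of a compact metric space is jointly continuous for $d_\infty$. Thus $\alpha(g)$ and $\alpha(g^{-1})$ are inverse to each other, $\alpha$ extends to an action of $\Gamma$, and $\alpha_m(\gamma)\to\alpha(\gamma)$ uniformly for every $\gamma\in\Gamma$. Define
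\[
A=\{f\in\rC(X_\infty):f\circ\alpha(\gamma)\circ s\in B_\Lambda\text{ for every }\gamma\in\Gamma\}.
\]
This is a closed unital subalgebra, invariant under composition with each $\alpha(\gamma)$.

Let $f\in F_n$. Put $f_n=f$ and $f_{m+1}=(f_m)'$ for $m\geq n$, which is possible by (d). The functions $f_m\circ\pi_m$ converge uniformly to some $\widehat f\in\rC(X_\infty)$ satisfying
\begin{equation}\label{Eq:hat}
\|\widehat f-f\circ\pi_n\|\leq\kappa_n\leq 2^{-n}.
\end{equation}
Fix $\gamma\in\Gamma$. For all large $m$ we have $\gamma\in\Gamma_m$, so that
\[
f_m\circ\pi_m\circ\alpha_m(\gamma)\circ s=f_m\circ\alpha_m(\gamma)\circ s_m\in B_\Lambda.
\]
These functions converge uniformly to $\widehat f\circ\alpha(\gamma)\circ s$. We conclude that $\widehat f\in A$.

Next, let $\mu$ be a probability measure on $X_\infty$ that is multiplicative on $A$. By (a), \eqref{Eq:hat} and \eqref{Eq:tail},
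\[
\iint d(x,y)\,d\mu(x)\,d\mu(y)\leq2^{-n}+2^{-n-1}
\]
for every $n$. Thus $\mu$ is a point mass, and $A$ is a Cole algebra by Lemma \ref{L:mult}. If $B$ is Dirichlet, then so is $A$, by (c) and \eqref{Eq:hat}.

To see that $A$ is homogeneous, fix $x,y\in X_\infty$ and $n\geq0$. Let $g\in S_{n+1}$ be given by Theorem \ref{T:step}(ii) for the points $\pi_{n+1}x$ and $\pi_ny$. By \eqref{Eq:limit}, we have $d_\infty(\alpha(g),\alpha_{n+1}(g))\leq2^{-n}$. Together with \eqref{Eq:tail} and the inequality $\eps_n\leq 2^{-n-1}$, this yields
\[
d(\alpha(g)x,y)\leq2^{1-n}\qand d_\infty(\alpha(g),\mathrm{id})\leq d(x,y)+2^{1-n}.
\]
Since $\alpha(g)\in\Aut(A)$ and $n$ is arbitrary, Lemma \ref{L:transitive} applies.

It remains to identify the restriction. The map $f\mapsto f\circ s$ sends $A$ into $B_\Lambda$. By (b) and \eqref{Eq:hat}, the closure of the image of the ball of radius $2$ contains the unit ball of $B_\Lambda$. The usual iteration from the proof of the open mapping theorem shows that this map is surjective. Embedding $K$ by $k\mapsto s[1,k]$, we obtain $A|_K=B$ from Lemma \ref{L:cone}.
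\end{proof}

The results announced in the introduction follow quickly.

\begin{proof}[Proof of Theorem \ref{T:B}]
(i) $\Rightarrow$ (ii): This implication and the final assertion are contained in Theorem \ref{T:main}.

(ii) $\Rightarrow$ (iii): Take $X=\bT^{\bN}$.

(iii) $\Rightarrow$ (i): The algebra $A$ has a peak point, and $\Aut(A)$ preserves the set of peak points. Hence $A$ is a Cole algebra. A probability measure on $K$ that is multiplicative on $B$ is also multiplicative on $A$, so it is a point mass. By Lemma \ref{L:mult}, $B$ is a Cole algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By \cite{cole1968} or \cite{basener1973}, there is a nontrivial Cole algebra $B$ on a compact metrizable space $K$. Let $A$ be given by Theorem \ref{T:main}. Since $A|_K=B\neq\rC(K)$, Tietze's theorem shows that $A\neq\rC(\bT^{\bN})$.
\end{proof}

For the last theorem we use Bishop's antisymmetric decomposition \cite[Section II.13]{gamelin1969}. Let $A$ be a uniform algebra on $X$. A subset $Y\subset X$ is a set of antisymmetry if every element of $A$ that is real on $Y$ is constant on $Y$. Bishop's theorem states that the maximal sets of antisymmetry are closed and partition $X$, that $A|_Y$ is closed in $\rC(Y)$ for each of them, and that $A=\rC(X)$ if they are all singletons.

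\begin{proof}[Proof of Theorem \ref{T:C}]
Izzo \cite{izzo2024} constructed a nontrivial natural Dirichlet algebra $B$ on a compact metrizable space. Representing measures for a Dirichlet algebra are unique, so $B$ is a Cole algebra. Theorem \ref{T:main} gives a nontrivial homogeneous Dirichlet Cole algebra $A$ on $\bT^{\bN}$. By Bishop's theorem, $A$ has a maximal set of antisymmetry $Y$ with more than one point. Then $A|_Y$ is an antisymmetric, and hence nontrivial, uniform algebra. It is Dirichlet because $A$ is, and it is natural by Theorem \ref{T:B}.

Given $x,y\in Y$, choose $h\in\Aut(A)$ with $hx=y$. The set $h(Y)$ is a maximal set of antisymmetry meeting $Y$, so $h(Y)=Y$. Therefore $h|_Y\in\Aut(A|_Y)$, and $A|_Y$ is homogeneous.
\end{proof}

The proof of Theorem \ref{T:step} relies on an infinite supply of new coordinates. We do not know whether there is a counterexample to Izzo's conjecture on a finite-dimensional space, or one that is finitely generated.

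\end{document}
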